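\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title{Hydrodynamics in curved spacetime with AMR that conserves angular momentum and keeps states physical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flux corrections make adaptive mesh refinement (AMR) conservative for rest mass, energy and momentum. They do not conserve angular momentum, and they can leave a cell with no physical primitive variables. The limiters that cure the second defect do not respect angular momentum either. We present a method for general relativistic hydrodynamics on Cartesian meshes, with time subcycling and regridding, that removes both defects. For all admissible data, including shocks and vacuum, it keeps the stored vertex averages physical without an atmosphere. It conserves rest mass exactly, together with all ten Poincar\'e charges in flat spacetime, the Killing energy and angular momentum in Kerr spacetime, and the angular momentum in any axisymmetric dynamical spacetime. For smooth flows on a given metric, with polynomials of any degree $k\ge3$ and a small enough Courant factor, the limiter is eventually inactive and the error is $O(h^{k+1/2})$. In curved spacetime very cold matter may be held back by the limiter. We show that no local scheme with the same guarantees can avoid this on every metric. All results are analytical.
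\end{abstract}

\maketitle

\section{Introduction}

The fate of a neutron star merger is largely decided by its angular momentum. This quantity determines how long the remnant survives, how much matter stays in orbit, and how quickly that matter accretes. A simulation must follow the debris through many orbits and across many refinement boundaries, at densities where the conserved variables easily become unphysical. One would like the numerical method to exert no torque of its own, and to need no repairs.

East, Pretorius and Stephens~\cite{EPS} brought the flux correction of Berger and Colella~\cite{BC} to hydrodynamics in full general relativity. In their code, advection across the boundaries of a subcycled hierarchy~\cite{BO} creates no rest mass, energy or linear momentum. Unphysical states are handled with an atmosphere and by discarding the evolved energy. Conservative AMR has since become standard~\cite{Reisswig,Dietrich}, and a rescaling of the atmosphere now gives rest-mass conservation to round-off in merger simulations~\cite{Daszuta}. Angular momentum is a first moment of the momentum density. It is not controlled by these corrections, and Cartesian codes generally conserve it only to truncation error~\cite{Etienne}.

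Several Newtonian schemes do better. One can advect angular momentum in place of a linear momentum component~\cite{Byerly}, give each cell a spin variable~\cite{DL}, or correct the residuals of a finite-element scheme~\cite{Abgrall}. Discontinuous Galerkin (DG) methods conserve angular momentum automatically, also with AMR. However, Schaal et al.~\cite{Schaal} point out that this is lost when a limiter acts, since a limiter alters the slopes that carry the spin of a cell.

A separate line of work guarantees physical states. It includes the scaling limiter of Zhang and Shu~\cite{ZS}, convex limiting~\cite{GNPT}, relativistic versions of such methods~\cite{WT,Wu,XDW}, and extensions to adaptive meshes~\cite{MR,Harmon,YF}. These methods are built to preserve zeroth moments. In curved spacetime there is a further difficulty, because the set of physical states varies from point to point. Wu~\cite{Wu} removes this variation by evolving orthonormal-frame components, but the Killing charges are then no longer conserved by construction. We know of no Eulerian scheme, relativistic or Newtonian, that has been shown to combine guaranteed admissibility, exact angular momentum conservation and high order on a subcycled adaptive mesh.

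Here we construct such a scheme. The quantities that we keep physical are eight weighted averages per cell, one for each vertex. They can be viewed as packets of mass and four-momentum located at events, and they determine the angular momentum exactly. For each time step of each cell we form a high-order and a low-order set of outgoing packets. Each set, taken by itself, carries all the charges that entered the step, up to gravitational sources. Neighboring cells can therefore limit independently without exerting a torque.

Many ingredients are borrowed. The high-order step uses the ADER predictor and its local time stepping~\cite{DET,DZHB}, with a cell-local corrector related to locally implicit variants such as~\cite{RD}. The low-order step is a Lax--Friedrichs scheme read as a beam scheme~\cite{SP}, with cloud-in-cell deposit~\cite{BF}. The blending follows element-based flux-corrected transport~\cite{Lohner,GNPT}. What is new is a decomposition in which every separately limited piece has the correct spacetime moments, also between cells with different time steps, and the resulting Theorem~\ref{main}.

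In Sec.~\ref{methods} we describe the method. In Sec.~\ref{analysis} we prove its conservation and admissibility properties, treat smooth flows and shocks, and examine cold matter in a gravitational field. The error estimate is proved in the Appendix. We report no simulations.

\section{Computational methodology}
\label{methods}

We first fix the equations and their charges in Sec.~\ref{hydro} and the physical states in Sec.~\ref{inversion}. Section~\ref{amr} introduces the packets, Sec.~\ref{outputs} gives three ways to advance them, and Sec.~\ref{limiting} explains how these are combined.

\subsection{Conservative hydrodynamics}
\label{hydro}

Let $X=(t,x)$, with spacetime indices $a,b,d$ and spatial indices $i,j$. The metric is given and may depend on time. Its slices are spacelike, with lapse $\alpha$, shift $\beta^i$ and spatial metric $\gamma_{ij}$. The fluid has $T^{ab}=(\mu+P)u^au^b+Pg^{ab}$, where $\mu=\rho(1+\epsilon)$. In the variables of~\cite{EPS} its equations are
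\begin{equation}
\partial_aF^a=s,\qquad F^a=\sqrt{-g}\,(\rho u^a,\;T^a{}_b),
\label{pde}
\end{equation}
with $s=(0,\tfrac12\sqrt{-g}\,T^{ad}\partial_bg_{ad})$ and $F^t=q=(D,S_b)$.

Test functions $\psi=(\psi^D,\psi^b)$ have five components. For $\zeta=(z,\xi^b)$ with $z$ constant, the symmetry of $T^{ab}$ gives the pointwise identity
\begin{equation}
\partial_a\zeta\cdot F^a+\zeta\cdot s=\tfrac12\sqrt{-g}\,T^{ab}\Lie_\xi g_{ab}.
\label{noether}
\end{equation}
The associated charges are $M=\int D\,d^3x$ and $Q_\xi=\int\xi^bS_b\,d^3x$. We take $\xi$ in the span $\mathcal P$ of
\begin{equation}
\partial_t,\quad \partial_j,\quad x^i\partial_j-x^j\partial_i,\quad x^j\partial_t+t\,\partial_j .
\end{equation}
The seven fields that do not involve $t$ span a subspace $\mathcal P_0$.

\subsection{Primitive inversion}
\label{inversion}

We assume that the equation of state (EOS) $P(\rho,\epsilon)$ is continuous for $\rho,\epsilon>0$ and obeys
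\begin{equation}
P\ge0,\qquad \mu^2-P^2>\rho^2 .
\label{eos}
\end{equation}
This is the strict form of a condition used in~\cite{Wu}. It holds for every $\Gamma$-law with $1<\Gamma\le2$. A tabulated EOS must be extended to this range.

Put $E=(\beta^iS_i-S_t)/\alpha$ and $S^2=\gamma^{ij}S_iS_j$. The \emph{admissible} states at $X$ form the set
\begin{equation}
\G_X=\{0\}\cup\bigl\{q:\ D>0,\ E>\sqrt{D^2+S^2}\,\bigr\}.
\end{equation}
It is closed under addition and under multiplication by nonnegative numbers. We fix a constant $c\ge|\beta^j|+\alpha\sqrt{\gamma^{jj}}$ for all $j$, which bounds the coordinate speed of light. The next lemma is essentially that of~\cite{WT,Wu}.

\begin{lemma}
\label{cone}
Every nonzero $q\in\G_X$ has primitive variables with $\rho,\epsilon>0$ and a subluminal velocity. The vectors $cq\pm F^j$ computed from them are nonzero elements of $\G_X$.
\end{lemma}

\begin{proof}
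Divide $q$ by $\sqrt\gamma$. For a trial pressure $p\in[0,E]$ let $U_i=S_i/(E+p)$, with Lorentz factor $W$, and set $\rho=D/W$ and $\mu=E-S_iU^i$. The reverse Cauchy--Schwarz inequality gives $W\mu\ge\sqrt{E^2-S^2}>D$, so $\epsilon>0$. The function $P(\rho,\epsilon)-p$ is nonnegative at $p=0$. It is negative at $p=E$, because $P<\mu\le E$. At a root we have $(\mu+P)W^2=E+P$, so the primitive variables reproduce $q$.

The covector $\nu=c\,dt\pm dx^j$ is causal, and $\nu_au^a>0$. The vector $p^a=T^{ab}\nu_b$ satisfies $p^au_a=-\mu\,\nu_au^a<0$ and
\[
-p^ap_a=(\mu^2-P^2)(\nu_au^a)^2-P^2\nu_a\nu^a>(\rho\,\nu_au^a)^2 .
\]
This says that $\nu_aF^a$ is a nonzero element of $\G_X$.
\end{proof}

If there are several roots, any one may be used. For $q=0$ we set $F^a=s=0$.

\subsection{AMR with vertex packets}
\label{amr}

The mesh consists of the leaves of a dyadic hierarchy of cubes with levels $0,\dots,L$ and coarsest side $h$. A leaf $K$ has side $h_K$ and volume $V$. We require that any leaf closer than $h_K$ to $K$ differ from it by at most one level. Each leaf uses its own time step,
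\begin{equation}
\tau=\lambda h_K,\qquad c\lambda\le1/10 .
\label{cfl}
\end{equation}
A \emph{step} is a box $B=K\times(t^-,t^+)$, where $t^-$ and $t^+$ are consecutive multiples of $\tau$. All leaves are synchronized at the \emph{coarse times} $t_n=n\lambda h$.

On each leaf $q$ is a polynomial of degree $k\ge3$. Let $x_v$ be the vertices of $K$, and let $\phi_v\ge0$ be the corresponding trilinear basis functions. We define
\begin{equation}
m_v=\int_K\phi_v\,q\,d^3x,\qquad q_v=8m_v/V ,
\end{equation}
and call $m_v$ a \emph{packet} and $q_v$ a \emph{vertex average}. A \emph{slot} $\sigma$ consists of a leaf, one of its vertices, and one of its step times. The slot sits at the event $X_\sigma$, and we write $\G_\sigma$ for the cone there. Our aim is to keep the packet in every slot in $\G_\sigma$.

For any assignment $O$ of packets to slots, possibly at different times, let
\begin{equation}
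\langle O,\psi\rangle=\sum_\sigma\psi(X_\sigma)\cdot O_\sigma .
\end{equation}
Trilinear interpolation is exact for affine functions. Hence the packets $m$ of a leaf satisfy $\langle m,\zeta\rangle=\int_K\zeta\cdot q$ for affine $\zeta$. The charges of the packets are thus the exact integrals $M$ and $Q_\xi$ of the numerical solution.

We also need to turn a flux through a face into packets. Let $B_*$ be a step with leaf $K_*$ and final time $t_*$. Extend a trilinear $\psi$ on $K_*$ to other times by
\begin{equation}
(\E\psi)^j=\psi^j+(t-t_*)\,\partial_j\psi^t ,
\label{ext}
\end{equation}
leaving $\psi^D$ and $\psi^t$ unchanged. For $\xi\in\mathcal P$ we have $\partial_t\xi^j=\partial_j\xi^t$ and $\partial_t\xi^t=0$. Therefore $\E$ recovers $\zeta=(z,\xi)$ from its values at time $t_*$.

Given a linear functional $\Lambda$ of spacetime test functions, let $\Lambda^{B_*}$ be the unique assignment to the eight final slots of $B_*$ with $\langle\Lambda^{B_*},\psi\rangle=\Lambda(\E\psi)$ for all trilinear $\psi$. Then
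\begin{equation}
\langle\Lambda^{B_*},\zeta\rangle=\Lambda(\zeta)\qquad\text{for }\xi\in\mathcal P .
\label{deposit}
\end{equation}
The last term in (\ref{ext}) lets a flux be recorded at a later time without displacing the center of energy.

\subsection{Three outputs of a step}
\label{outputs}

A step $B$ receives the polynomial $q^-$ at time $t^-$, with admissible packets $m_v$ at the events $X_v=(t^-,x_v)$. It proposes three assignments of outgoing packets.

\subsubsection{High-order output}

Let $\mathcal Q$ be the five-component polynomials on $B$ of degree $k$ in space and $k+1$ in time. Write $\partial B=\partial K\times(t^-,t^+)$, and let $F^n$ be the outward normal flux. Define
\begin{equation}
\D(v,\psi)=\int_K(\psi\cdot v)(t^+)-\int_B\partial_t\psi\cdot v .
\end{equation}
Consider the problem of finding $v\in\mathcal Q$ such that, for all $\psi\in\mathcal Q$,
\begin{align}
\D(v,\psi)={}&\int_K\psi(t^-)\cdot q^--\int_{\partial B}\psi\cdot\hat f\nonumber\\
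&+\int_B\bigl[\partial_j\psi\cdot F^j(v)+\psi\cdot s(v)\bigr].
\label{local}
\end{align}
The \emph{predictor} $\tilde q$ solves it with $\hat f=F^n(v)$. The \emph{corrector} $q^*$ solves it with
\begin{equation}
\hat f=\hat F=\tfrac12\bigl[F^n(\tilde q)+F^n(\tilde q')\bigr]+\tfrac c2(\tilde q-\tilde q'),
\end{equation}
where $\tilde q'$ is the predictor across the face. Both problems involve the unknowns of one leaf only. They are solved by fixed-point iteration, starting from $q^-$. If an iteration fails, or meets a state that is zero or inadmissible, then every high-order output that needs it is declared unavailable.

Divide $\partial B$ into pieces $f$, each shared with a single adjacent step. Each piece has a \emph{host} $B_f$. This is the coarser of the two steps or, for equal levels, the one on the positive side. Define
\begin{align}
\Phi_f(\psi)={}&\int_f\psi\cdot\hat F,\\
\Lambda(\psi)={}&\int_K\psi(t^-)\cdot q^--\sum_f\Phi_f(\psi)\nonumber\\
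&+\int_B\bigl[\partial_a\psi\cdot F^a(q^*)+\psi\cdot s(q^*)\bigr].
\end{align}
The high-order output is
\begin{equation}
O^H=\Lambda^B+\sum_f\Phi_f^{B_f}.
\label{OH}
\end{equation}
If $q^*$ solves (\ref{local}), then $\Lambda^B$ consists of the packets of $q^*(t^+)$. The two steps that share $f$ deposit opposite amounts in its host. If both use $O^H$, these deposits cancel. They play the role of the flux register of~\cite{BC}, but they hold all ten charges and the rest mass.

\subsubsection{Low-order output}

Call $B$ \emph{delayed} if $K$ shares a face with a coarser leaf and $t^+$ is not a multiple of $2\tau$. Set
\begin{equation}
\lambda'=\begin{cases}\lambda/(1-3c\lambda)&\text{if $B$ is delayed},\\ \lambda&\text{otherwise},\end{cases}
\end{equation}
and $\tau'=\lambda'h_K$. By (\ref{cfl}), $3c\lambda'\le3/7$. From each $m_v$ we form one staying packet and six beams,
\begin{align}
b_v^0&=(1-3c\lambda')\,m_v+\tfrac18\tau'V\,s(X_v,q_v),\\
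b_v^{\pm j}&=\tfrac1{16}\lambda'V\bigl[c\,q_v\pm F^j(X_v,q_v)\bigr].
\end{align}
The packet $b_v^0$ goes to the slot at $(t^+,x_v)$. The beam $b_v^{\pm j}$ goes to the point $y=x_v\pm h_Ke_j$. It arrives at time $t^++\tau$ if $B$ is delayed, and at $t^+$ otherwise.

Exactly one leaf contains $y$ and overlaps the cube $K\pm h_Ke_j$. By the grading of the mesh and the choice of arrival time, this leaf has slots at that time. The beam is shared among them with the trilinear weights at $y$. Together these packets form $O^L$.

\begin{lemma}
\label{low}
For every test function $\ell$ that is affine in $(t,x)$,
\begin{equation}
\langle O^L-m,\ell\rangle=\frac{\tau'V}{8}\sum_v\bigl[\partial_a\ell\cdot F^a+\ell(t^+,x_v)\cdot s\bigr],
\label{lowid}
\end{equation}
where $F^a$ and $s$ are evaluated at $(X_v,q_v)$.
\end{lemma}

\begin{proof}
Sharing a beam does not change its pairing with $\ell$. The source term in $b_v^0$ gives the last term of (\ref{lowid}). Without it, the seven packets sum to $m_v$, and their first moment in $x^j$ about $X_v$ is
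\[
h_K(b_v^{+j}-b_v^{-j})=\tfrac18\tau'VF^j .
\]
If $B$ is not delayed, their first moment in time is $\tau m_v=\tau'm_v$. If it is delayed, this moment is
\[
\tau(1-3c\lambda')m_v+2\tau\cdot3c\lambda'm_v=\tau(1+3c\lambda')m_v .
\]
This again equals $\tau'm_v$, by the choice of $\lambda'$. Finally, $m_v=VF^t/8$.
\end{proof}

All six beams of a delayed step are held back, although only some face the coarser leaf. This makes the time and space moments carry the same factor $\tau'$, as the boost charges require.

\subsubsection{Parked output}

The output $O^P$ leaves each $m_v$ at its vertex until $t^+$. It keeps $D$ and $S_j$. It resets $S_t$ so that $E^2-S^2$ is unchanged and $E\ge0$ in the new metric. The resulting packet $m_v^P$ is admissible, and it equals $m_v$ if $\partial_tg_{ab}=0$.

\subsection{Limiting and regridding}
\label{limiting}

When a step begins, we assign to each of its final slots $\sigma$ the \emph{reserve} $R_\sigma=m_v^P/2\in\G_\sigma$. Because the mesh is graded, there is a universal bound $N$ on the number of other steps that can address a given slot.

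An output $O$ of $B$ \emph{passes} if
\begin{align}
O_\sigma-R_\sigma&\in\G_\sigma&&\text{at the final slots of $B$},\label{test1}\\
O_\sigma+R_\sigma/N&\in\G_\sigma&&\text{at all other slots}.\label{test2}
\end{align}
In (\ref{test2}) we replace $R_\sigma$ by zero if the step ending at $\sigma$ has not begun before $t^+$. The passing outputs form a convex set, and $O^P$ always passes.

At each multiple $t$ of the smallest time step, the algorithm performs the following tasks.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item Every step ending at $t$ chooses an output and adds it to the slots. It takes $O^H$ if this is available and passes. Otherwise, if $O^L$ passes, it takes any passing convex combination of the available outputs among $O^H$ and $O^L$. Otherwise it takes any passing convex combination that may also include $O^P$.
\item On every leaf whose step has ended, the packets collected in its slots determine the trilinear part of the new polynomial. The part orthogonal to the trilinear functions is that of $q^*(t^+)$, multiplied by the weight given to $O^H$.
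\item If $t$ is a coarse time, the mesh may be changed.
\item Every step beginning at $t$ computes its predictor and reserves.
\end{enumerate}
The predictors needed in (i) belong to steps that began before $t$, so the algorithm is explicit apart from the cell-local solves. No packet is in transit at a coarse time.

To split a leaf, we restrict its polynomial to the children. If this gives an inadmissible packet, we blend it with the trilinear data in which each old packet stays at its own vertex and all other slots are empty. These data are admissible, so an admissible blend exists.

To merge eight leaves, we use the $L^2$ projection. This shares each old packet among the new vertices with trilinear weights. In flat spacetime the result is always admissible. In curved spacetime we postpone a merge if the result is not admissible, along with any merge that would then violate the grading.

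Both operations preserve the moments of $q$ against trilinear functions on the parent. In particular they preserve $M$ and every $Q_\xi$.

\section{Analysis}
\label{analysis}

We begin with the properties that hold at any resolution and for all data. We then turn to smooth flows and to shocks, and end with the cold matter that can be parked.

\subsection{Conservation and admissibility}

\begin{theorem}
\label{main}
Assume (\ref{eos}) and (\ref{cfl}). Let the initial packets be admissible, and let $q$ vanish on all but finitely many leaves. Then the algorithm can be continued indefinitely, with the following properties.
\begin{itemize}
\item[(a)] The packet in every slot is admissible.
\item[(b)] $M$ has the same value at all coarse times.
\item[(c)] Let $\xi\in\mathcal P_0$, and suppose that $\xi^t=0$ or that $\partial_tg_{ab}=0$. Then the change in $Q_\xi$ between coarse times is a sum of integrals and weighted point values of $\tfrac12\sqrt{-g}\,T^{ab}\Lie_\xi g_{ab}$. In particular, $Q_\xi$ is exactly conserved if $\xi$ is a Killing field.
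\item[(d)] In Minkowski spacetime with inertial coordinates nothing is ever parked, and $Q_\xi$ is exactly conserved for all $\xi\in\mathcal P$.
\end{itemize}
These statements hold for any quadrature rules shared by adjacent steps, and whether or not the local iterations have converged.
\end{theorem}

\begin{proof}
(a) We use induction on time. Given admissible inputs, $O^L$ is defined by Lemma~\ref{cone}, and $O^P$ passes. So every step can choose an output.

Let $B_0$ be the step that ends at the slot $\sigma$. Let $B_1,\dots,B_r$, with $r\le N$, be the other steps that address it. Let $R_i\in\{0,R_\sigma/N\}$ be the amount that $B_i$ used in (\ref{test2}). The packet collected at $\sigma$ is
\[
(O_{B_0,\sigma}-R_\sigma)+\sum_{i=1}^r(O_{B_i,\sigma}+R_i)+\Bigl(R_\sigma-\sum_{i=1}^rR_i\Bigr).
\]
Every term lies in $\G_\sigma$, and hence so does the sum. Regridding preserves admissibility by construction.

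(b) and (c). Let $\zeta=(z,\xi)$ with $\xi\in\mathcal P$. Each slot is filled by outputs and is then the input of exactly one step. Regridding preserves the charges. The change in $zM+Q_\xi$ between coarse times is therefore
\begin{equation}
\sum_B\langle O_B-m_B,\zeta\rangle .
\label{telescope}
\end{equation}
Each $O_B$ is a convex combination of the three outputs, so it suffices to examine these separately.

In $O^H$ the face terms cancel \emph{within the step}, by (\ref{deposit}) and (\ref{OH}). Equation (\ref{noether}) then gives
\begin{equation}
\langle O^H-m,\zeta\rangle=\int_B\tfrac12\sqrt{-g}\,T^{ab}(q^*)\,\Lie_\xi g_{ab}.
\label{highid}
\end{equation}
Only the pointwise identity (\ref{noether}) was used here, and not Eq.~(\ref{local}).

If $\xi\in\mathcal P_0$, or if $s=0$, we may replace $\zeta(t^+,x_v)$ by $\zeta(X_v)$ in (\ref{lowid}). Then
\begin{equation}
\langle O^L-m,\zeta\rangle=\frac{\tau'V}{8}\sum_v\tfrac12\sqrt{-g}\,T^{ab}\Lie_\xi g_{ab}\big|_{(X_v,q_v)} .
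\label{lowid2}
\end{equation}

For $\xi\in\mathcal P_0$ the parked output contributes $\xi^t\sum_v(m_v^P-m_v)_t$. This vanishes under either hypothesis in (c). Taking $\xi=0$ proves (b), and taking $z=0$ proves (c).

(d) Now $s=0$ and $m_v^P=m_v$, and all the cones coincide. The beams are admissible by Lemma~\ref{cone}, and none of them lands in $K$. Hence (\ref{test2}) holds for $O^L$. So does (\ref{test1}), since
\[
b_v^0-R_\sigma=(\tfrac12-3c\lambda')\,m_v\in\G_\sigma .
\]
Thus $O^P$ is never used. Every $\xi\in\mathcal P$ is a Killing field, so (\ref{highid}) and (\ref{lowid2}) vanish.
\end{proof}

In Cartesian Kerr--Schild coordinates both Killing fields of Kerr lie in $\mathcal P_0$. Part (c) then gives exact conservation of energy and angular momentum, where packets addressed to excised leaves are counted as accreted. It also covers $x\partial_y-y\partial_x$ in any dynamical spacetime with this symmetry. Without a symmetry, it says that the only torque on the fluid is the discretized gravitational one.

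The proof uses only values of $g_{ab}$ and $\partial_dg_{ab}$ at slots and quadrature nodes. These may come from a solver for the Einstein equations, provided that the metric at a slot is fixed before a packet addressed to it is tested. The proof is also indifferent to the part of $q$ orthogonal to the trilinear functions, which may be damped to control oscillations.

\subsection{Smooth flows}

The algorithm is local, so it also makes sense on a periodic box. We use that setting here and in Sec.~\ref{shocks}, with a smooth metric and exact integration.

Call a compact set of pairs $(X,q)$ \emph{regular} if it has a neighborhood on which the following hold. The state $q$ is admissible and nonzero, and $F^a$ and $s$ are smooth. There is a smooth symmetric positive definite matrix $Z(X,q)$ such that each $Z\,\partial F^j/\partial q$ is symmetric. Such a symmetrizer exists for a smooth EOS with sound speed strictly between zero and one~\cite{Anile}.

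\begin{theorem}
\label{conv}
Let $\bar q$ be a smooth solution of (\ref{pde}) on $[0,T]$ whose graph is regular. Start from its $L^2$ projection, and iterate (\ref{local}) to convergence. There is a $\lambda_0>0$, independent of $h$, $L$ and the meshes, with the following property. For fixed $L$ and $\lambda\le\lambda_0$, and all sufficiently small $h$, every step takes $O^H$, and
\begin{equation}
\max_{t_n\le T}\|q(t_n)-\bar q(t_n)\|_{L^2}\le Ch^{k+1/2}.
\end{equation}
The mesh may be changed arbitrarily at every coarse time, and $C$ does not depend on these changes.
\end{theorem}

The proof is given in the Appendix. The constant $C$ may depend on $L$ and $\lambda$. The threshold $\lambda_0$ depends on $k$ and on the range of the solution, and we have not tried to make it sharp.

\subsection{Flows with shocks}
\label{shocks}

Neighboring steps may choose different outputs, so the limited scheme is not written with a single flux on each face. It nevertheless has the Lax--Wendroff property~\cite{LW}.

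\begin{proposition}
\label{lw}
Let $h\to0$ with $k$, $L$ and $\lambda$ fixed. Suppose that the total volume of the steps adjacent to a change of level tends to zero. Suppose that the vertex averages, the values of all predictors and correctors used, and the graph of a function $\bar q$ lie in one regular set. Let $\delta_B$ be the largest mean distance, over $B$, between $\bar q$ and one of these states of $B$. If $\sum_B|B|\delta_B\to0$, then nothing is parked for small $h$, and $\bar q$ is a weak solution of (\ref{pde}).
\end{proposition}

\begin{proof}
By Lemma~\ref{cone} and compactness, the vectors $cq_v\pm F^j$ and $(\frac12-3c\lambda')q_v$ stay a fixed distance inside the cone. The source, the change from $m_v$ to $m_v^P$, and the change of cone between nearby slots are $O(h)$ perturbations. So $O^L$ passes for small $h$.

Let $\psi$ be smooth and compactly supported in time. A regrid preserves affine moments on each parent, so it changes the pairing with $\psi$ by $O(h^2)$. As in (\ref{telescope}), it follows that
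\[
\sum_B\langle O_B-m_B,\psi\rangle=O(h).
\]
In each term we replace $\psi$ by its affine Taylor polynomial $\ell$, at a cost $O(h^2V)=O(h|B|)$.

Consider a step that is not adjacent to a change of level. For $O^L$, Lemma~\ref{low} shows that $\langle O^L-m,\ell\rangle$ equals
\begin{equation}
\int_B\bigl[\partial_a\psi\cdot F^a(\bar q)+\psi\cdot s(\bar q)\bigr]+|B|\,O(\delta_B+h).
\label{weak}
\end{equation}
For $O^H$, all hosts end at $t^+$ and use the same extension $\ell+(t-t^+)\kappa$, with $\kappa$ constant. The face terms cancel, and $\langle O^H-m,\ell\rangle$ equals
\begin{multline*}
\int_B\bigl[\partial_a\ell\cdot F^a(q^*)+\ell\cdot s(q^*)\bigr]\\
+\kappa\cdot\Bigl(\int_Bq^*-\tau\int_Kq^-\Bigr)+O(h|B|).
\end{multline*}
The mean of $q^-$ is the mean of the $q_v$, so this also has the form (\ref{weak}).

For the remaining steps the extensions differ by $O(\tau)$, and both outputs contribute $O(|B|)$. Summing over $B$ gives the weak form of (\ref{pde}).
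\end{proof}

\subsection{Cold matter in a gravitational field}

The proof just given shows that parking requires a state so close to the boundary of the cone that the change of the metric across one cell matters. Parked matter does not follow the equations of motion. One might hope for a better last resort, but on a general metric there is none.

Let $\varpi^2=x^2+y^2$, and consider the static, axisymmetric metric with flat slices, zero shift and
\begin{equation}
\alpha^2=1+\Omega^2\varpi^2+(\varpi^2/R^2-1)^2 .
\label{example}
\end{equation}
The Killing field $\chi=\partial_t+\Omega(x\partial_y-y\partial_x)$ has
\[
|\chi|^2:=-\chi^a\chi_a=1+(\varpi^2/R^2-1)^2 .
\]
This is critical at $\varpi=R$, so the orbits of $\chi$ there are circular geodesics.

\begin{proposition}
\label{nogo}
On the metric (\ref{example}), consider any scheme that stores admissible packets on the lattice $h\mathbb Z^3$ and conserves rest mass, Killing energy and angular momentum. Suppose that it moves rest mass at most a distance $bh$ per step, where $b^2h<2R$ and $R\in h\mathbb Z$. Start from the single packet $(D,S_a)=(1,(1+\delta)\chi_a)$ at $(R,0,0)$, with $\delta>0$. After $n$ steps, the rest mass off the line $x=R$, $y=0$ is at most $n\delta/\kappa$, where $\kappa>0$ does not depend on $\delta$.
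\end{proposition}

\begin{proof}
Every admissible packet obeys $-\chi^aS_a\ge|\chi|D$, by the reverse Cauchy--Schwarz inequality. The conservation laws therefore give $\sum(|\chi|-1)D\le\delta$ at all times.

A lattice point on the cylinder $\varpi=R$ but off the line is at squared distance $2R(R-x)\ge2Rh>(bh)^2$ from the line. So all lattice points that can be reached from the line in one step, other than the line itself, lie off the cylinder. They have finitely many values of $(x,y)$, and hence $|\chi|-1\ge\kappa>0$ on them. They can hold a rest mass of at most $\delta/\kappa$, which bounds the mass leaving the line in each step.
\end{proof}

As $\delta\to0$ the packet becomes dust that should orbit with angular velocity $\Omega$, yet every such scheme holds it in place. For very cold matter one must therefore give up either its motion or one of the guarantees.

The other choice is easily made within our method. Instead of parking, one raises $E$ in those packets of $O^L$ that fail the test, much as the energy is reset in~\cite{EPS}. This is always possible, because each nonzero vector being tested has $D>0$. Only $S_t$ changes, so parts (a), (b) and (d) of Theorem~\ref{main} remain true, as does part (c) for $\xi^t=0$. Exact conservation of the Killing energy is lost.

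\section{Conclusions}

Flux correction ensures that refinement boundaries create no mass, energy or momentum. We have extended this guarantee to angular momentum and, in flat spacetime, to the motion of the center of energy. The guarantee survives subcycling, regridding and a limiter that needs no atmosphere, and it costs nothing in the order of convergence for smooth flows. The key step is to make each cell responsible for the spacetime moments of its own output.

Several things remain open. The charges treated here are those of the fluid, not the ADM totals. The error estimate is for a given metric, and we have proved neither convergence of the coupled Einstein--fluid system nor an entropy inequality. The method stores more data per cell than a finite-volume code, and the Courant factor in (\ref{cfl}) is small. How often parking occurs near a stellar surface, and how much exact angular momentum conservation improves long disk evolutions, can only be settled by simulations.

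\appendix
\section{Proof of the error estimate}

We use the energy method for DG schemes, with a locally frozen symmetrizer as in~\cite{ZS06}. Constants $C_0$ depend only on $k$, $c$, and bounds for $F^a$, $\partial F^a/\partial q$, $Z$ and $Z^{-1}$ near the graph of $\bar q$. Constants $C$ may also depend on $L$, $\lambda$, $T$ and derivatives of the data. We write $\|\cdot\|_B$ and $\|\cdot\|_{\partial B}$ for $L^2$ norms.

Let $\Pi$ be the $L^2$ projection in space. Let $\pi_t$ be the projection onto degree $k+1$ in time that is exact at $t^+$ and whose error is orthogonal to degree $k$. Put $\pi=\Pi\pi_t$ and
\[
\eta=\pi\bar q-\bar q,\quad e=q^*-\pi\bar q,\quad e^-=q^--\Pi\bar q(t^-).
\]
Then $|\eta|\le Ch^{k+1}$, and $\D(\eta,\psi)=0$ for all $\psi\in\mathcal Q$. Let $e^n$ denote $e^-$ at time $t_n$, so that $e^0=0$. We assume inductively that $\|e^n\|_\infty\le h^{3/2}$.

\emph{Local problems.} Integration by parts gives
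\[
\D(v,\psi)=\int_K(\psi\cdot v)(t^-)+\int_B\psi\cdot\partial_tv .
\]
Taking $\psi=(t-t^-)\partial_tv$ and then $\psi=v$ shows that $\D$ is nondegenerate on $\mathcal Q$. Scaling to a reference box yields two bounds:
\begin{itemize}
\item If $|\D(v,\psi)|\le aV\|\psi\|_\infty$ for all $\psi$, then $\|v\|_\infty\le C_0a$.
\item If $|\D(v,\psi)|\le a\|\psi\|_B$ for all $\psi$, then $\|v\|_B\le C_0\tau a$.
\end{itemize}
We also use the inverse inequalities $\|\partial_j\psi\|_B\le C_0h_K^{-1}\|\psi\|_B$ and $\|\psi\|_{\partial B}\le C_0h_K^{-1/2}\|\psi\|_B$.

On a fixed small ball about $\pi\bar q$, both iterations for (\ref{local}) thus have Lipschitz constant at most $C_0\lambda+Ch$, which is below $1/2$ for small $\lambda$ and $h$. The exact solution satisfies (\ref{local}) with its own data and flux. The contraction principle therefore gives a predictor and a corrector with
\begin{equation}
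\|\tilde q-\pi\bar q\|_\infty+\|e\|_\infty\le C_0\max\|e^-\|_\infty+Ch^{k+1},
\label{locest}
\end{equation}
where the maximum is over $B$ and the steps adjacent to it.

\emph{The limiter is inactive.} Suppose that all the polynomials involved are within $h$ of $\bar q$. Each face deposit has size at most $C_0\lambda V$. The vector in (\ref{test1}) is then
\[
\tfrac1{16}V\,[\bar q+O(\lambda)+O(h)].
\]
A host has always begun before $t^+$, so its reserve is available. If $V_*$ is its volume, the vector in (\ref{test2}) is
\[
\tfrac1{16N}V_*\,[\bar q+O(\lambda)+O(h)].
\]
The constants in $O(\lambda)$ are of type $C_0$. Since $\bar q$ stays a fixed distance inside the cone, $O^H$ passes for small $\lambda$ and $h$. The face deposits then cancel, and $e(t^+)$ becomes the next $e^-$.

We apply this argument and (\ref{locest}) successively at the at most $2^L$ step times in the slab $t_n<t\le t_{n+1}$. All polynomials stay within $Ch^{3/2}\le h$ of $\bar q$, so every step takes $O^H$. Each step depends on boundedly many leaves at time $t_n$. Squaring the iterated bound and using the equivalence of norms on polynomials, we obtain
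\begin{equation}
\sum_B\bigl(\|e\|_B^2+h\|e^-\|_K^2\bigr)\le Ch\bigl(\|e^n\|^2+h^{2k+2}\bigr).
\label{slab}
\end{equation}
From here on, sums run over the slab.

\emph{The predictor error.} On a face piece let $[v]=v_1-v_2$ and $\{v\}=(v_1+v_2)/2$, with the normal pointing from side 1 to side 2. Put $w=q^*-\tilde q$, and subtract the two versions of (\ref{local}). Since $|\hat F-F^n(\tilde q)|\le C_0|[\tilde q]|$, the second scaling bound gives
\[
\|w\|_B\le(C_0\lambda+Ch)\|w\|_B+C_0\tau h_K^{-1/2}\|[\tilde q]\|_{\partial B}.
\]
Hence $\|w\|_{\partial B}\le C_0\lambda\|[\tilde q]\|_{\partial B}$.

Let $r$ be $\hat F$ minus the same numerical flux evaluated on the correctors. Then $|r|\le C_0(|w_1|+|w_2|)$. We insert $[\tilde q]=[e]+[\eta]-[w]$, sum over faces, and absorb the term in $[w]$ for small $\lambda$. The faces in the slab have total measure at most $C$, so
\begin{equation}
\sum_f\int_f|r|^2\le C_0\lambda^2\sum_f\int_f|[e]|^2+Ch^{2k+2}.
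\label{rest}
\end{equation}

\emph{Energy estimate.} The error satisfies
\begin{align}
&\D(e,\psi)-\int_K\psi(t^-)\cdot e^-=-\int_{\partial B}\psi\cdot\bigl(\hat F-F^n(\bar q)\bigr)\nonumber\\
&\qquad+\int_B\partial_j\psi\cdot\bigl(F^j(q^*)-F^j(\bar q)\bigr)\nonumber\\
&\qquad+\int_B\psi\cdot\bigl(s(q^*)-s(\bar q)\bigr).
\label{erreq}
\end{align}
Freeze $Z$ and $A^j=\partial F^j/\partial q$ at their values on $\bar q$ at the center of $B$, and take $\psi=Ze$. With $\|v\|_Z^2=\int_Kv\cdot Zv$, the left side equals
\[
\tfrac12\|e(t^+)\|_Z^2-\tfrac12\|e^-\|_Z^2+\tfrac12\|e(t^-)-e^-\|_Z^2 .
\]

In the volume term,
\[
F^j(q^*)-F^j(\bar q)=A^j(e+\eta)+O(h)\,(|e|+|\eta|).
\]
We have $\eta=(\Pi\bar q-\bar q)+\Pi(\pi_t\bar q-\bar q)$. The first part is orthogonal to $\partial_je$, and the second is $O(h^{k+2})$. Because $ZA^j$ is symmetric, the two volume integrals are at most
\[
\tfrac12\int_{\partial B}e\cdot ZA^ne+C\bigl(\|e\|_B^2+|B|h^{2k+2}\bigr).
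\]

On each face piece we replace the frozen matrices of both sides by their values at the center of the piece. This costs at most
\[
Ch\int_f\bigl(|e_1|^2+|e_2|^2+|r|^2+h^{2k+2}\bigr).
\]
Moreover,
\[
\hat F-F^n(\bar q)=A^n\{e\}+\tfrac c2[e]+r+r',
\]
with $|r'|\le Ch(|e_1|+|e_2|)+Ch^{k+1}$. The boundary terms of the two sides add up to
\begin{multline*}
[e]\cdot ZA^n\{e\}-[e]\cdot Z\bigl(\hat F-F^n(\bar q)\bigr)\\
\le-\tfrac c4[e]\cdot Z[e]+C_0\bigl(|r|^2+|r'|^2\bigr).
\end{multline*}
By (\ref{rest}), the first term on the right absorbs all terms in $r$ once $\lambda\le\lambda_0$ and $h$ is small, up to $Ch^{2k+2}$. The trace inequality bounds $h\int_f|e_i|^2$ by the corresponding $C\|e\|_B^2$. The matrix $Z$ changes by $O(h)$ between consecutive steps. Summing over the slab and using (\ref{slab}), we find, before any regrid,
\begin{equation}
\|e^{n+1}\|_Z^2\le(1+Ch)\|e^n\|_Z^2+Ch^{2k+2}.
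\label{gron}
\end{equation}

\emph{Regridding.} All vertex averages are within $O(h)$ of $\bar q$. So no blend or postponement occurs, and a regrid is the $L^2$ projection onto the new mesh. Freeze $Z$ on the coarser of the old and new leaves, which changes the norms by a factor $1+O(h)$.

Where leaves merge, the new error is the projection of the old one. Where a leaf splits, the error acquires the term $(\Pi_{\rm old}-\Pi_{\rm new})\bar q$. This term is $O(h^{k+1})$ and is orthogonal to the old error. Hence (\ref{gron}) also holds with the regrid included.

The constants in (\ref{gron}) do not depend on $n$, and there are $O(1/h)$ coarse steps. Thus $\|e^{n+1}\|\le Ch^{k+1/2}$. The inverse inequality then gives $\|e^{n+1}\|_\infty\le Ch^{k-1}\le h^{3/2}$ for $k\ge3$ and small $h$. This closes the induction. Adding the projection error proves Theorem~\ref{conv}. \qed

\end{document}
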